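\documentclass[12pt]{article}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\integ}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sing}{{\rm Sing}(\Psi)}
\newcommand{\Mel}{\mathcal{M}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Discrete determinants on flat surfaces and analytic torsion:\\ a proof without heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Finski proved that the analytic torsion of a square-tiled surface with a flat unitary vector bundle appears in the asymptotic expansion of the determinants of its discrete Laplacians. We give a short self-contained proof of this theorem, in the sharper form due to Izyurov--Khristoforov. We replace the Gaussian in the heat trace by $(\sin x/x)^6$. After this change, a count of closed walks and a min-max comparison of eigenvalues give the whole expansion, including its explicit constants.

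\tableofcontents

\section{Introduction}

This paper is about the determinant of the Laplacian on finer and finer square grids drawn on a flat surface. We give an elementary proof of its asymptotic expansion, up to and including the constant term.

By Kirchhoff's theorem, the product $\det{}'$ of the non-zero Laplace eigenvalues of a finite connected graph counts its rooted spanning trees. Twisted versions give weighted counts of cycle-rooted spanning forests, see Forman \cite{Forman} and Kenyon \cite{KenBundle}. For rectangles and tori, Duplantier--David \cite{DD} found the zeta-regularized determinant in the constant term of the expansion. Kenyon \cite{KenDet} obtained an expansion for simply connected rectilinear domains, and Finski \cite{Fin} treated the following general situation.

Let $\Psi$ be a compact oriented surface made of $A$ Euclidean unit squares, the \emph{tiles}, by gluing some of their sides in pairs. The $L$ remaining sides form $\partial\Psi$, so $A$ is the area and $L$ is the perimeter. As in \cite{Fin}, we assume that the conical angles are multiples of $\pi$. Write $\Sing={\rm Con}(\Psi)\cup{\rm Ang}(\Psi)$ for the set of conical points (interior points of angle $\neq2\pi$) and corners (boundary points of angle $\neq\pi$). The \emph{type} of such a point records its angle and whether it is a conical point or a corner. Let $(F,\nabla)$ be a flat unitary vector bundle of rank $r$ over all of $\Psi$, conical points included, and let $h$ be the dimension of its space of flat sections.

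Cut each tile into $n^2$ equal squares, the \emph{cells}. The graph $\Psi_n$ has a vertex at the center of each cell and an edge across each side shared by two cells. Its Laplacian is
\begin{equation}
(\Delta_nu)(x)=\sum_{xy\text{ an edge}}\big(u(x)-\phi_{yx}u(y)\big),\qquad u(x)\in F_x,
\end{equation}
where $\phi_{yx}$ is the parallel transport along the edge. Let $\Delta$ be the Friedrichs extension of $\nabla^*\nabla$ with Neumann boundary conditions. Its spectrum $\lambda_1\le\lambda_2\le\cdots$ is discrete, and the function $\zeta(s)=\sum_{\lambda_j\ne0}\lambda_j^{-s}$, $\Re s>1$, has a meromorphic continuation which is regular at $0$. Both facts are reproved below. The \emph{analytic torsion} is $\det{}'\Delta:=\exp(-\zeta'(0))$. With Catalan's constant $G=\sum_{k\ge0}(-1)^k(2k+1)^{-2}$, put
\begin{equation}
\log^{\rm ren}(\det{}'\Delta_n):=\log\det{}'\Delta_n-\frac{4G}{\pi}\,rAn^2-\frac{\log(\sqrt2-1)}{2}\,rLn+2\zeta(0)\log n.
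\end{equation}

\begin{thm}\label{thm_main}
There are real numbers $D(P)$, depending only on the type of $P$ and equal to $-\frac{\log2}{16}$ for a corner of angle $\frac\pi2$, with the following property. For any $\Psi$ and $F$ as above, there is $\epsilon>0$ such that, as $n\to\infty$,
\begin{equation}\label{eq_main}
\log^{\rm ren}(\det{}'\Delta_n)=\log\det{}'\Delta+r\sum_{P\in\Sing}D(P)+O(n^{-\epsilon}\log n).
\end{equation}
\end{thm}

\begin{rem}
a) This contains all three assertions of \cite[Theorem 1.2]{Fin}. First, the left-hand side of \eqref{eq_main} is bounded, so it is $o(\log n)$ along every subsequence. Second, let ${\rm Ang}^{=\pi/2}(\Psi)$ be the set of right corners, and let $CA_n$ be the sum of $D(P)$ over the other singular points. Then
\[
\log^{\rm ren}(\det{}'\Delta_n)-r\cdot CA_n\to\log\det{}'\Delta-\frac{r\log2}{16}\,\#{\rm Ang}^{=\pi/2}(\Psi).
\]
Third, $CA_n$ is an additive function of the conical angles and of the corner angles $\ne\frac\pi2$.

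b) The fact that $CA_n$ can be taken independent of $n$ was conjectured in \cite{Fin} and proved by Izyurov--Khristoforov \cite{IK}, who also note that their method gives a power bound for the error. Our contribution is the proof.

c) The classical formula for $\zeta(0)$ in terms of the angles, recalled in \cite[\S1]{Fin}, is needed neither in the statement nor in the proof.
\end{rem}

Let us explain the idea. The trace of $\Delta_n^k$ counts closed walks, so for $k\le n/4$ it is exactly a sum of an area term, a perimeter term and one term for each singular point. This does not suffice to control the heat trace $\Tr\exp(-t^2n^2\Delta_n)$ at a fixed small $t$, because its Taylor series has large terms up to $k$ of order $n^2$. For $f(x)=(\sin x/x)^6$, however, the terms with $k>n/4$ in the Taylor series of $\Tr f(tn\sqrt{\Delta_n})$ are exponentially small. Hence this trace is local for small $t$. For every $t>0$ it converges to $\Tr f(t\sqrt\Delta)$, because the eigenvalues converge. Where the two descriptions overlap, they force the term attached to a singular point to have a limit at infinity, so we never have to compute on a cone. A Mellin transform then gives \eqref{eq_main}.

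We now compare this with the earlier proofs. Finski uses the convergence of eigenvalues and eigenvectors from \cite{FinDiff}, a parametrix for complex powers modeled on M\"uller \cite{Mul}, a Szeg\H{o}-type theorem on the square, and the result of \cite{DD}. The work closest to ours is \cite{IK}; see also the independent work of Greenblatt \cite{Green} on planar domains with Dirichlet conditions. Like Chinta--Jorgenson--Karlsson \cite{CJK} for tori, these authors subtract local terms from a trace inside a Mellin integral, and we keep this scheme. To carry it out, \cite{IK} uses heat kernels on infinite cones and wedges, a quantitative coupling of the random walk with Brownian motion, a large deviation estimate and the parabolic Harnack inequality. We need none of these tools, nor those of \cite{Fin}: our analytic input is the spectral theorem and the Poincar\'e inequality. On the other hand, \cite{IK} also covers other lattices, other boundary conditions and punctures, which we do not consider.

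Several of our devices are classical. Functions with compactly supported Fourier transform were used to localize the functional calculus by Cheeger--Gromov--Taylor \cite{CGT}, and to decompose Green functions on graphs by Bauerschmidt \cite{Bau}. A bound on a Taylor tail like the one in Lemma \ref{lem_three} occurs, for a different purpose, in \cite[\S3.3]{Fin}. The comparison of eigenvalues by averaging and interpolation comes from the finite difference literature, see Weinberger \cite{Wein} and Hubbard \cite{Hub}. Lemma \ref{lem_hole} is Widman's hole-filling argument \cite{Wid}.

The plan is the following. Section \ref{sec_det} derives Theorem \ref{thm_main} from two statements, one on eigenvalues and one on traces of powers. They are proved in Sections \ref{sec_eig} and \ref{sec_walk} respectively. Appendix \ref{sec_app} recalls a standard density argument and evaluates two integrals.

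\textbf{Notation.} Throughout, $n\ge3$. The letter $C$ and the symbol $O(\cdot)$ stand for constants which depend only on $\Psi$ and $F$ and may change from line to line. The norm of $L^2(\Psi,F)$ is $\|\cdot\|$.

\section{Expansion of the discrete determinant}\label{sec_det}

Here we prove Theorem \ref{thm_main}, assuming the two results stated in Section \ref{sec_inputs}. In Section \ref{sec_trace} we turn them into estimates on traces, and in Section \ref{sec_zeta} we pass to zeta functions.

\subsection{Eigenvalues and moments of the discretizations}\label{sec_inputs}

We identify a section over $\Psi_n$ with the element of $L^2(\Psi,F)$ which is parallel on each cell and has the same values at the centers. The quadratic forms of $n^2\Delta_n$ and $\Delta$ are then
\begin{equation}
E_n(u)=\sum_{xy\text{ an edge}}|u(x)-\phi_{yx}u(y)|^2,\qquad E(w)=\int_\Psi|\nabla w|^2,
\end{equation}
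where each edge is counted once. The domain of $E$ is $H^1(\Psi,F)$, see Appendix \ref{app_domain}. Both forms vanish exactly on the flat sections, so both kernels have dimension $h$. The degrees in $\Psi_n$ are at most $4$, so the spectrum of $\Delta_n$ lies in $[0,8]$.

Let $\lambda_1^n\le\lambda_2^n\le\cdots$ be the $rAn^2$ eigenvalues of $n^2\Delta_n$. For $j>h$, put
\[
\kappa_j=\lambda_j^{-1/2},\qquad\kappa_j^n=(\lambda_j^n)^{-1/2},
\]
with the convention $\kappa_j^n=0$ for $j>rAn^2$. In Section \ref{sec_eig}, we prove

\begin{thm}\label{thm_eig}
There is $\epsilon\in(0,1)$ such that for all $n$ and all $j>h$,
\begin{equation}
|\kappa_j^n-\kappa_j|\le Cn^{-\epsilon},\qquad\max(\kappa_j^n,\kappa_j)\le Cj^{-1/2}.
\end{equation}
\end{thm}

Let $\sigma$ be the image of the measure $d\theta/\pi$ on $[0,\pi]$ under $\theta\mapsto2-2\cos\theta$, and let $\nu=\frac14(\delta_0-\delta_4)$. Define three signed measures on $[0,8]$ by convolution:
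\begin{equation}\label{eq_mu}
\mu_0=\sigma*\sigma,\qquad\mu_1=\sigma*\nu,\qquad\mu_2=\nu*\nu=\tfrac1{16}(\delta_0-2\delta_4+\delta_8).
\end{equation}
In Section \ref{sec_walk}, we prove

\begin{thm}\label{thm_local}
There are real numbers $c_k(P)$, $k\ge0$, depending only on $k$ and the type of $P$, such that $|c_k(P)|\le Ck^28^k$ and, for $0\le k\le n/4$,
\begin{equation}\label{eq_local}
\Tr\Delta_n^k=r\Big(An^2\int x^kd\mu_0+Ln\int x^kd\mu_1+\sum_{P\in\Sing}c_k(P)\Big).
\end{equation}
For a right corner, $c_k(P)=\int x^kd\mu_2$.
\end{thm}

\subsection{A substitute for the heat trace}\label{sec_trace}

Consider the even entire function
\[
f(x)=\Big(\frac{\sin x}x\Big)^6=2^{-6}\int_{[-1,1]^6}\cos\big(x(y_1+\dots+y_6)\big)\,dy=\sum_{k\ge0}f_kx^{2k}.
\]
On the real line, $0\le f(x)\le\min(1,x^{-6})$. The integral formula gives
\begin{equation}\label{eq_fk}
|f_k|\le\frac{6^{2k}}{(2k)!}\le\Big(\frac{3e}k\Big)^{2k},\qquad k\ge1.
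\end{equation}
For $t>0$, define the traces
\[
\Theta_n(t)=\Tr f(t\sqrt{\Delta_n}),\qquad\Theta(t)=\Tr f(t\sqrt\Delta).
\]
By Theorem \ref{thm_eig}, we have $0\le\Theta(t)-h\le Ct^{-6}$. Define also the local terms
\[
a(t)=\int f(t\sqrt x)\,d\mu_0,\qquad b(t)=\int f(t\sqrt x)\,d\mu_1,\qquad c_P(t)=\sum_{k\ge0}f_kc_k(P)t^{2k},
\]
which are entire in $t$, and their sum
\[
\Lambda_n(t)=r\Big(An^2a(t)+Ln\,b(t)+\sum_{P\in\Sing}c_P(t)\Big).
\]

\begin{lem}\label{lem_three}
Let $t_0=1/100$. The function $\Theta$ is $C^1$ on $(0,\infty)$, and there are absolute constants $\alpha,\beta$ such that
\begin{align}
&|\Theta_n(nt)-\Lambda_n(nt)|\le Cn^{-1}t^2&&\text{for }0<t\le t_0,\label{eq_small}\\
&|\Theta_n(nt)-\Theta(t)|\le Cn^{-\epsilon}t^{-5}&&\text{for }t>0,\label{eq_large}\\
&|a(t)-\alpha t^{-2}|\le Ct^{-4},\quad|b(t)-\beta t^{-1}|\le Ct^{-3}&&\text{for }t>0.\label{eq_ab}
\end{align}
\end{lem}

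\begin{proof}
Expand $\Theta_n(nt)-\Lambda_n(nt)$ in powers of $t$. The $k$-th term is $f_k(nt)^{2k}$ times the difference of the two sides of \eqref{eq_local}. This difference vanishes for $k\le n/4$, and it is $O(k^28^k)$ for $k>n/4$. By \eqref{eq_fk} and $12e\sqrt8<93$, for $t\le t_0$ we get
\[
|\Theta_n(nt)-\Lambda_n(nt)|\le C\sum_{k>n/4}k^2(93t)^{2k}\le Ct^2\sum_{k>n/4}k^2(0.93)^{2k},
\]
which implies \eqref{eq_small}.

The function $g(y)=y^6\sin^6(1/y)$, $g(0)=0$, satisfies $|g'(y)|\le12y^4$, and
\[
\Theta_n(nt)=h+\sum_{j>h}g(\kappa_j^n/t),\qquad\Theta(t)=h+\sum_{j>h}g(\kappa_j/t).
\]
By Theorem \ref{thm_eig}, the $j$-th terms differ by at most $Cj^{-2}n^{-\epsilon}t^{-5}$, which gives \eqref{eq_large}. The $t$-derivative of $g(\kappa_j/t)$ is $O(j^{-5/2}t^{-6})$, so $\Theta$ is $C^1$.

Finally, $\sigma$ has density $\pi^{-1}(x(4-x))^{-1/2}$. Hence, on $(0,1]$, the densities of $\mu_0$ and $\mu_1$ are $\frac1{4\pi}+O(x)$ and $\frac1{8\pi\sqrt x}+O(\sqrt x)$. Integrate $f(t\sqrt x)$ against these expressions over $(0,\infty)$. By scaling, the main terms give constant multiples of $t^{-2}$ and $t^{-1}$, and the remainders give $O(t^{-4})$ and $O(t^{-3})$. The region $x>1$ contributes $O(t^{-6})$, both to these integrals and to $a(t)$, $b(t)$. This proves \eqref{eq_ab} for $t\ge1$. For $t\le1$ it holds because $a$ and $b$ are bounded.
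\end{proof}

So far $c_P$ is known only as a power series. We obtain its behavior at infinity by comparing \eqref{eq_small} with \eqref{eq_large}.

\begin{prop}\label{prop_limit}
After decreasing $\epsilon$ if necessary, there are constants $\gamma_P$, $P\in\Sing$, such that
\begin{align}
&|c_P(t)-\gamma_P|\le Ct^{-\epsilon}&&\text{for }t>0,\label{eq_cp}\\
&\Theta(t)=\Lambda(t):=r\Big(A\alpha t^{-2}+L\beta t^{-1}+\sum_{P\in\Sing}\gamma_P\Big)&&\text{for }0<t\le t_0.\label{eq_exact}
\end{align}
\end{prop}

\begin{proof}
Put $c=\sum_Pc_P$ and $W(t)=\Theta(t)/r-A\alpha t^{-2}-L\beta t^{-1}$. Lemma \ref{lem_three} gives
\begin{equation}\label{eq_overlap}
|c(nt)-W(t)|\le Cn^{-\epsilon}t^{-5},\qquad0<t\le t_0.
\end{equation}
Given $\tau\ge1$, take $n=\lceil\tau/t_0\rceil$ and $t=\tau/n$, so that $t_0(1-1/n)\le t\le t_0$. Since $W$ is $C^1$, we get
\begin{equation}\label{eq_total}
c(\tau)=W(t_0)+O(\tau^{-\epsilon}).
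\end{equation}
Now fix $t$ in \eqref{eq_overlap} and let $n\to\infty$. We see that $W(t)=\lim_{\tau\to\infty}c(\tau)$ for all $t\le t_0$. Thus \eqref{eq_exact} follows from \eqref{eq_cp}.

As $c_P$ is bounded on $[0,1]$, it is enough to prove \eqref{eq_cp} for $t\ge1$. For a right corner,
\begin{equation}\label{eq_right}
c_P(t)=\tfrac1{16}\big(1-2f(2t)+f(\sqrt8\,t)\big)=\tfrac1{16}+O(t^{-6}).
\end{equation}
For any other $P$, of angle $m\pi/2$, glue $m$ tiles around a common vertex, in a cycle if $P$ is conical and in a chain if it is a corner. The resulting surface has one singular point of the type of $P$, and its other singular points are right corners. Apply \eqref{eq_total} to this surface with the trivial line bundle, and subtract \eqref{eq_right} for each right corner. We take for $\epsilon$ the least of the finitely many exponents which occur.
\end{proof}

\subsection{Expansion of zeta functions, a proof of Theorem \ref{thm_main}}\label{sec_zeta}

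We use the Mellin transform in its usual extended sense, cf.\ \cite{Zag}. Call a continuous function $\varphi$ on $(0,\infty)$ \emph{admissible} if it equals a Laurent polynomial in $t$ up to $O(t^\epsilon)$ as $t\to0$, and another one up to $O(t^{-\epsilon})$ as $t\to\infty$. Put
\begin{equation}\label{eq_mellin}
\Mel\varphi(s)=\int_0^T\varphi(t)t^{2s-1}dt+\int_T^\infty\varphi(t)t^{2s-1}dt.
\end{equation}
The first integral converges for large $\Re s$ and the second for large $-\Re s$. Integrating the Laurent polynomials explicitly, we continue each of them meromorphically up to the strip $|\Re s|<\epsilon/2$. In this strip $\Mel\varphi$ is independent of $T>0$, and it is holomorphic except for at most a simple pole at $0$. Directly from the definition,
\begin{equation}\label{eq_rules}
\Mel[t^m]=0\quad(m\in\integ),\qquad\Mel[\varphi(yt)]=y^{-2s}\Mel\varphi\quad(y>0).
\end{equation}

By Section \ref{sec_trace}, the functions $f,\Theta_n,\Theta,a,b,c_P$ are admissible. The function $M=\Mel f$ will play the role of the Gamma function. Since $f(0)=1$, it has a simple pole at $0$. We fix a closed disc $U$ centered at $0$, contained in the strip, on which $1/M$ is holomorphic. Then $\Mel\varphi/M$ is holomorphic on $U$ for every admissible $\varphi$. Define
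\[
\zeta_n(s)=\sum_{\lambda\in{\rm Spec}(\Delta_n)\setminus\{0\}}\lambda^{-s},\qquad Z_i(s)=\int x^{-s}d\mu_i\quad(i=0,1),\qquad Z_P=\frac{\Mel c_P}M.
\]
The integrals $Z_0,Z_1$ converge absolutely for $\Re s<1/2$. We claim that
\begin{equation}\label{eq_transforms}
\Mel\Theta_n=M\zeta_n,\qquad\Mel a=MZ_0,\qquad\Mel b=MZ_1,\qquad\Mel\Theta=M\zeta.
\end{equation}
The first identity follows from \eqref{eq_rules}. The next two follow from Fubini's theorem for $0<\Re s<\epsilon/2$. For the last one, note that $\Mel\Theta=\Mel[\Theta-h]$. As $f$ and $\Theta-h$ are $O(t^{-6})$, formula \eqref{eq_mellin} defines their transforms meromorphically for $-\epsilon/2<\Re s<3$. For $1<\Re s<3$ the integrals converge absolutely, and termwise integration gives $\Mel[\Theta-h]=M\zeta$. This also proves that $\zeta$ continues meromorphically to $\Re s>-\epsilon/2$ and is regular at $0$.

\begin{thm}\label{thm_zeta}
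Uniformly for $s\in U$, we have
\begin{equation}\label{eq_zeta}
\zeta_n(s)=r\Big(An^2Z_0(s)+LnZ_1(s)+\sum_{P\in\Sing}Z_P(s)\Big)+n^{2s}\big(\zeta(s)+O(n^{-\epsilon})\big).
\end{equation}
\end{thm}

\begin{rem}
For tori, an expansion of this form is due to Friedli--Karlsson \cite{FK}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm_zeta}]
Let $R_n(t)=\Theta_n(nt)-\Lambda_n(nt)-\Theta(t)+\Lambda(t)$. For $t\le t_0$, we have $|R_n(t)|\le Cn^{-1}t^2$ by \eqref{eq_small} and \eqref{eq_exact}. For $t\ge t_0$, by \eqref{eq_large}, \eqref{eq_ab} and \eqref{eq_cp},
\[
|R_n(t)|\le|\Theta_n(nt)-\Theta(t)|+|\Lambda_n(nt)-\Lambda(t)|\le Cn^{-\epsilon}t^{-\epsilon}.
\]
Hence $\Mel R_n/M=O(n^{-\epsilon})$ on $U$. By \eqref{eq_rules} and \eqref{eq_transforms}, this is \eqref{eq_zeta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The error term in \eqref{eq_zeta} is holomorphic, so by Cauchy's estimate its derivative at $0$ is $O(n^{-\epsilon})$ as well. Put $D(P)=-Z_P'(0)$. This real number is determined by $c_P$, hence by the type of $P$. Differentiating \eqref{eq_zeta} at $0$, we obtain
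\begin{multline*}
\log\det{}'\Delta_n=r\Big(An^2\int\log x\,d\mu_0+Ln\int\log x\,d\mu_1+\sum_{P\in\Sing}D(P)\Big)\\
-2\zeta(0)\log n+\log\det{}'\Delta+O(n^{-\epsilon}\log n).
\end{multline*}
The two integrals equal $4G/\pi$ and $\frac12\log(\sqrt2-1)$, see Appendix \ref{app_int}. For a right corner, \eqref{eq_right} and \eqref{eq_rules} give $Z_P(s)=\frac1{16}(8^{-s}-2\cdot4^{-s})$, and therefore
\[
D(P)=\frac{\log8-2\log4}{16}=-\frac{\log2}{16}.\qedhere
\]
\end{proof}

\section{Eigenvalues: graphs and surface}\label{sec_eig}

This section is devoted to Theorem \ref{thm_eig}. In Section \ref{sec_maps} we construct maps between discrete and continuous sections which do not increase the energy, except near $\Sing$. In Section \ref{sec_minmax} we show that this exception costs little, and we compare the eigenvalues. All local computations are made in a parallel orthonormal frame of $F$.

\subsection{Averaging and interpolation}\label{sec_maps}

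Let $\Pi_n$ be the orthogonal projection of $L^2(\Psi,F)$ onto the discrete sections. It replaces a section by its mean on each cell.

\begin{lem}\label{lem_av}
For $w\in H^1(\Psi,F)$, we have $\|w-\Pi_nw\|\le n^{-1}E(w)^{1/2}$ and $E_n(\Pi_nw)\le E(w)$.
\end{lem}

\begin{proof}
The first bound is the Poincar\'e inequality on each cell. For the second, represent the two cells of an edge as $[-\frac1n,0]\times[0,\frac1n]$ and $[0,\frac1n]^2$, with coordinates $(\xi,\eta)$. The difference of the two means is $n\iint\omega\,\partial_\xi w$, where $\omega=1-n|\xi|$. As $\iint\omega=n^{-2}$, its squared norm is at most $\iint\omega\,|\partial_\xi w|^2$ by Cauchy--Schwarz. On any cell, the weights $\omega$ attached to two opposite sides add up to $1$. Summing over the edges finishes the proof.
\end{proof}

In particular, the inclusion $H^1(\Psi,F)\to L^2(\Psi,F)$ is a norm limit of operators of finite rank. It is thus compact, and $\Delta$ has discrete spectrum.

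Let $S_n$ be the set of points at distance less than $1/n$ from $\Sing$.

\begin{lem}\label{lem_int}
There is a linear map $J_n$ from discrete sections to $H^1(\Psi,F)$ such that
\begin{equation}
\int_{\Psi\setminus S_n}|\nabla J_nu|^2\le E_n(u),\qquad E(J_nu)\le CE_n(u),\qquad\|u-J_nu\|\le\frac CnE_n(u)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Cut each cell into eight triangles $xqp$, where $x$ is its center, $q$ is the midpoint of a side and $p$ is an end of that side. At each such point, let $v=J_nu$ be the mean of the values of $u$ on the cells containing the point. Extend $v$ affinely to each triangle. Then $v$ is continuous, and its energy on $xqp$ is
\[
\tfrac12|v(x)-v(q)|^2+\tfrac12|v(q)-v(p)|^2.
\]
If $q\in\partial\Psi$, this equals $\frac12|u(x)-v(p)|^2$. If $q$ lies between two centers $x$ and $y$, then by the parallelogram law the triangles $xqp$ and $yqp$ together carry $\frac12|u(x)-v(p)|^2+\frac12|u(y)-v(p)|^2$.

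The cells around $p$, with the edges across the sides ending at $p$, form a cycle or a path $\Gamma_p\subset\Psi_n$. Each of these cells has two sides ending at $p$, so the total energy of the triangles at $p$ is
\[
\sum_{x\in\Gamma_p}|u(x)-v(p)|^2\le K_p\sum_{xy\text{ an edge of }\Gamma_p}|u(x)-u(y)|^2.
\]
The inequality holds because $v(p)$ is the mean of $u$ over $\Gamma_p$. Here $1/K_p$ is the first non-zero Laplace eigenvalue of $\Gamma_p$, and $K_p=0$ if $\Gamma_p$ is a point. If $p\notin\Sing$, then $\Gamma_p$ is a $4$-cycle or a single edge, and in both cases $K_p=\frac12$. If $p\in\Sing$, then $K_p\le C$ and the triangles at $p$ lie in $S_n$. Every edge belongs to exactly two of the graphs $\Gamma_p$, so summing over $p$ gives the first two bounds.

On each triangle, $v-u$ is affine and vanishes at $x$, so $|v-u|\le n^{-1}|\nabla v|$. This gives the third bound.
\end{proof}

\subsection{Energy near singular points, a proof of Theorem \ref{thm_eig}}\label{sec_minmax}

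\begin{lem}\label{lem_hole}
There is $\epsilon\in(0,1)$ such that $\int_{S_n}|\nabla w|^2\le Cn^{-2\epsilon}\|\Delta w\|^2$ for all $w$ in the domain of $\Delta$.
\end{lem}

\begin{proof}
By the spectral theorem, $E(w)\le\kappa_{h+1}^2\|\Delta w\|^2$. So we may assume that $\|\Delta w\|=1$, and then $E(w)\le C$. Let $B_\rho$ be the ball of radius $\rho$ around a point of $\Sing$, and let $I(\rho)=\int_{B_\rho}|\nabla w|^2$. For $\rho\le1/4$, let $\bar w$ be the mean of $w$ over the connected set $N=B_{2\rho}\setminus B_\rho$. The Poincar\'e inequality gives
\[
\|w-\bar w\|_{L^2(N)}\le C\rho\|\nabla w\|_{L^2(N)},\qquad\|w-\bar w\|_{L^2(B_{2\rho})}\le C\rho\|\nabla w\|_{L^2(B_{2\rho})},
\]
where $C$ is independent of $\rho$ by scaling. Let $\chi$ equal $1$ on $B_\rho$, vanish outside $B_{2\rho}$, and be affine in the radius on $N$. Pairing $\Delta w$ with $\chi(w-\bar w)\in H^1(\Psi,F)$, we get
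\[
I(\rho)\le\rho^{-1}\|\nabla w\|_{L^2(N)}\|w-\bar w\|_{L^2(N)}+\|w-\bar w\|_{L^2(B_{2\rho})}\le K\big(I(2\rho)-I(\rho)+\rho\big),
\]
with a constant $K\ge3$ depending only on $\Psi$ and $F$. Put $\vartheta=K/(K+1)\in[\frac34,1)$. Then $I(\rho)\le\vartheta I(2\rho)+\rho$, and so
\[
I(\rho)+2\rho\le\vartheta\big(I(2\rho)+4\rho\big).
\]
Iterating, we obtain $I(\rho)\le C\rho^{2\epsilon}$ for $\rho\le1/2$, where $4^{-\epsilon}=\vartheta$. Take $\rho=1/n$ and sum over $\Sing$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_eig}]
Fix orthonormal eigenbases of $\Delta$ and $\Delta_n$, and let $j>h$.

By counting dimensions, there is $w\ne0$ in the span of the first $j$ eigenvectors of $\Delta$ such that $\Pi_nw$ is orthogonal to the eigenvectors of $\Delta_n$ of index less than $j$. By Lemma \ref{lem_av},
\[
\kappa_jE(w)^{1/2}\le\|w\|\le\|\Pi_nw\|+\|w-\Pi_nw\|\le(\kappa_j^n+n^{-1})E(w)^{1/2}.
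\]
Hence $\kappa_j\le\kappa_j^n+n^{-1}$.

For the opposite bound, we may assume $j\le rAn^2$. Choose $u\ne0$ in the span of the first $j$ eigenvectors of $\Delta_n$ such that $v=J_nu$ is orthogonal to the first $j-1$ eigenvectors of $\Delta$. Then $v=\Delta w$ for some $w$ with $E(w)^{1/2}\le\kappa_j\|v\|$. Splitting $\Psi$ into $\Psi\setminus S_n$ and $S_n$, and using Lemmas \ref{lem_int} and \ref{lem_hole}, we find
\[
\|v\|^2=\int_\Psi\langle\nabla w,\nabla v\rangle\le(\kappa_j+Cn^{-\epsilon})\,\|v\|\,E_n(u)^{1/2}.
\]
Consequently,
\[
\kappa_j^nE_n(u)^{1/2}\le\|u\|\le\|v\|+\|u-v\|\le(\kappa_j+Cn^{-\epsilon})E_n(u)^{1/2}.
\]
This proves the first assertion. In particular, $\kappa_j^n\le\kappa_{h+1}+C$.

For the second assertion, delete the edges of $\Psi_n$ which cross sides of tiles. This can only decrease $E_n$, hence the eigenvalues, and it leaves $rA$ copies of the Laplacian of the $n\times n$ grid. The grid is a product of two paths, so its eigenvalues are
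\begin{equation}\label{eq_grid}
\Big(2-2\cos\frac{\pi i}n\Big)+\Big(2-2\cos\frac{\pi l}n\Big)\ge\frac{i^2+l^2}{n^2},\qquad0\le i,l<n.
\end{equation}
For $h<j\le rAn^2$, it follows that $j\le rA(1+\sqrt{\lambda_j^n})^2$, that is, $\sqrt j\,\kappa_j^n\le\sqrt{rA}\,(\kappa_j^n+1)\le C$. Letting $n\to\infty$ gives the same bound for $\kappa_j$.
\end{proof}

\section{Counting closed walks, a proof of Theorem \ref{thm_local}}\label{sec_walk}

We first prove \eqref{eq_local} with undetermined universal coefficients, and then read them off a single tile. For $k=0$ the theorem holds with $c_0(P)=0$, so let $1\le k\le n/4$.

The diagonal block $\Delta_n^k(x,x)$ is a sum over the closed walks of $k$ steps starting at $x$. A step either follows an edge, with weight $-1$, or stays at a vertex, with weight equal to the degree. Each walk contributes the product of its weights times its holonomy. Such a walk stays within graph distance $k/2$ of $x$.

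Divide the cells of each tile into four $k\times k$ corner blocks, four $k\times(n-2k)$ side strips and a central block. Since $3k/2<n/2$, the walks starting at $x$ stay in one tile, or in the two half-tiles along one side, or in the quarter-tiles around one vertex of the tiling. Their holonomy is therefore trivial, and $\Delta_n^k(x,x)$ is a scalar $d(x)$, with $|d(x)|\le8^k$. There are three cases.

\begin{enumerate}
\item If $x$ lies in a central block, or in a strip along a glued side, then $d(x)$ is the diagonal entry $a_k$ of the $k$-th power of the Laplacian of $\integ^2$.

\item If $x$ lies in a strip along $\partial\Psi$, then $d(x)$ is the corresponding entry for the half-plane $\integ\times\nat$. So the sum of $d(x)-a_k$ over a column of $k$ cells perpendicular to the boundary is a number $b_k$ depending only on $k$, and $|b_k|\le2k8^k$.

\item If $x$ lies in a corner block at a vertex $P$ of the tiling, of angle $m\pi/2$, then $d(x)$ is the corresponding entry for $m$ quadrants $\nat^2$, joined in a cycle if $P$ is interior and in a chain otherwise. So the sum of $d(x)-a_k$ over the $m$ blocks at $P$ is a number $c_k'(P)$ depending only on $k$, $m$ and whether $P\in\partial\Psi$, and $|c_k'(P)|\le2mk^28^k$.
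\end{enumerate}

Put $c_k(P)=c_k'(P)$ for interior $P$, and $c_k(P)=c_k'(P)-2kb_k$ for $P\in\partial\Psi$. Then $|c_k(P)|\le Ck^28^k$. If $P$ is not singular, the graph in case 3 is the plane or the half-plane, so $c_k(P)=0$. The boundary carries $L$ sides and $L$ vertices of the tiling. Summing over $x$, we get
\begin{equation}\label{eq_abstract}
\begin{aligned}
r^{-1}\Tr\Delta_n^k&=An^2a_k+L(n-2k)b_k+\sum_Pc_k'(P)\\
&=An^2a_k+Ln\,b_k+\sum_{P\in\Sing}c_k(P).
\end{aligned}
\end{equation}

Now let $\Psi$ be a single tile with the trivial line bundle. Then \eqref{eq_abstract} equals $n^2a_k+4nb_k+4c_k(P)$, where $P$ is a right corner. On the other hand, the mean of a trigonometric polynomial of degree less than $2n$ equals its mean over the points $\pi i/n$, $-n<i\le n$. Hence, for every polynomial $Q$ of degree less than $2n$,
\[
\sum_{i=0}^{n-1}Q\Big(2-2\cos\frac{\pi i}n\Big)=n\int Q\,d\sigma+\frac{Q(0)-Q(4)}2=\int Q\,d(n\sigma+2\nu).
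\]
Applying this in both indices of \eqref{eq_grid}, we obtain
\[
\Tr\Delta_n^k=\int x^k\,d\big((n\sigma+2\nu)*(n\sigma+2\nu)\big)=\int x^k\,d(n^2\mu_0+4n\mu_1+4\mu_2).
\]
The two expressions agree for all $n\ge4k$. Comparing the coefficients of $n^2$, $n$ and $1$, we see that $a_k$, $b_k$ and $c_k(P)$ are the $k$-th moments of $\mu_0$, $\mu_1$ and $\mu_2$. \qed

\appendix
\section{Appendix: the form domain and two integrals}\label{sec_app}

\subsection{The form domain of the Friedrichs extension}\label{app_domain}

By definition, the form domain of $\Delta$ is the $H^1$-closure of the smooth sections which vanish near $\Sing$ and satisfy the Neumann condition. We recall why this is all of $H^1(\Psi,F)$.

Bounded sections are dense in $H^1(\Psi,F)$, by truncation. Let $\rho$ be the distance to $\Sing$. Let $\chi_\delta$ equal $0$ for $\rho\le\delta^2$, equal $1$ for $\rho\ge\delta$, and be affine in $\log\rho$ in between. Then $\int|\nabla\chi_\delta|^2=O(1/|\log\delta|)$, so $\chi_\delta w\to w$ in $H^1$ as $\delta\to0$, for every bounded $w\in H^1(\Psi,F)$. Finally, a section vanishing near $\Sing$ extends evenly to the double of $\Psi\setminus\Sing$ along its boundary, which is a flat surface. Its convolutions with small radial mollifiers converge to it in $H^1$. They are smooth and even, so they satisfy the Neumann condition.

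\subsection{The area and perimeter constants}\label{app_int}

For $x=4\sinh^2(u/2)$ with $u\ge0$, we have $x+2-2\cos\theta=e^u|1-e^{-u+\sqrt{-1}\theta}|^2$. Averaging the logarithm over $\theta$ gives
\[
\int\log(x+y)\,d\sigma(y)=u=2\arsinh(\sqrt x/2).
\]
By \eqref{eq_mu}, it follows that
\[
\int\log x\,d\mu_1=-\frac{\arsinh1}2=\frac{\log(\sqrt2-1)}2,\qquad\int\log x\,d\mu_0=\frac4\pi\,Y(1),
\]
where $Y(y)=\int_0^{\pi/2}\arsinh(y\sin\theta)\,d\theta$. We have $Y(0)=0$ and
\[
Y'(y)=\int_0^{\pi/2}\frac{\sin\theta\,d\theta}{\sqrt{1+y^2-y^2\cos^2\theta}}=\frac{\arctan y}y.
\]
Integrating the power series of the right-hand side over $[0,1]$ gives $Y(1)=G$.

\end{document}
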